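\documentclass[a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks,citecolor=blue,linkcolor=black]{hyperref}

\newtheorem{ufact}{Fact}
\newtheorem{question}{Question}
\newtheorem*{THMA}{Theorem A}
\newtheorem*{THMB}{Theorem B}
\newtheorem*{THMC}{Theorem C}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{claim}{Claim}[thm]
\theoremstyle{definition}
\newtheorem*{udef}{Definition}
\newtheorem{defn}[thm]{Definition}

\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\acc}{acc}
\DeclareMathOperator{\nacc}{nacc}
\DeclareMathOperator{\h}{ht}
\DeclareMathOperator{\Add}{Add}
\DeclareMathOperator{\pr}{Pr}
\DeclareMathOperator{\pl}{P\ell}
\newcommand\s{\subseteq}
\newcommand\sq{\sqsubseteq}
\newcommand\br{\blacktriangleright}
\newcommand\rest{\mathbin\upharpoonright}
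\newcommand\cat{{}^\smallfrown}
\newcommand\seq[1]{\langle #1\rangle}
\newcommand\BB{\mathbb B}
\newcommand\DD{\mathbb D}
\newcommand\PP{\mathbb P}
\newcommand\QQ{\mathbb Q}
\newcommand\Sq{\mathbb S}
\newcommand\CC{\mathcal C}

\title{Strong colorings without rectangles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
At every successor cardinal $\kappa$, the square-bracket relation $\kappa\nrightarrow[\kappa]^2_\theta$ is known to be equivalent to its rectangular version.
We prove that the equivalence may fail at an inaccessible cardinal.
Starting from a weakly compact cardinal, we obtain a model in which $\kappa\nrightarrow[\kappa]^2_\kappa$ holds, and yet every coloring of $[\kappa]^2$ by finitely many colors is constant on a rectangle with cofinal sides.

In the same model, the $C$-sequence number of $\kappa$ is $\kappa$, while the weakest of the Rinot--Zhang transformation principles fails.
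So a nontrivial $C$-sequence, which is necessary for such transformations, is not sufficient.
The large cardinal hypothesis is optimal.
\end{abstract}

\maketitle

\section*{Introduction}

Let $\kappa$ be a regular uncountable cardinal. For $A,B\s\kappa$, the \emph{rectangle} $A\circledast B$ is the set $\{(\alpha,\beta)\in A\times B\mid\alpha<\beta\}$, and $[A]^2$ is the \emph{square} $A\circledast A$.
The failure of Ramsey's theorem at $\kappa$ is commonly measured by the following three principles.

\begin{udef} Each of the following asserts that there is a coloring $c:[\kappa]^2\to\theta$ with the stated property.
\begin{itemize}
\item $\kappa\nrightarrow[\kappa]^2_\theta$: $c[[A]^2]=\theta$ for every cofinal $A\s\kappa$;
\item $\kappa\nrightarrow[\kappa;\kappa]^2_\theta$: $c[A\circledast B]=\theta$ for all cofinal $A,B\s\kappa$;
\item $\pr_1(\kappa,\kappa,\theta,\chi)$: for all $\sigma<\chi$ and $\tau<\theta$, every family of $\kappa$ many pairwise disjoint subsets of $\kappa$ of order-type $\sigma$ has members $a<b$ with $c[a\times b]=\{\tau\}$.
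\end{itemize}
\end{udef}

By interleaving the two sides of a rectangle, one sees that
$$\pr_1(\kappa,\kappa,\theta,3)\implies\kappa\nrightarrow[\kappa;\kappa]^2_\theta\implies\kappa\nrightarrow[\kappa]^2_\theta.$$
Todorcevic \cite{T87} proved that $\kappa\nrightarrow[\kappa]^2_\kappa$ holds whenever $\kappa$ has a nonreflecting stationary subset. A long line of subsequent work is devoted to passing from squares to rectangles.

\begin{ufact}\label{fact1} For every $\theta\le\kappa$, the relations $\kappa\nrightarrow[\kappa]^2_\theta$ and $\kappa\nrightarrow[\kappa;\kappa]^2_\theta$ are equivalent in each of the following cases:
\begin{enumerate}
\item (Shelah \cite{Sh97}, Moore \cite{M06}, Rinot and Todorcevic \cite{RT13}) $\kappa$ is the successor of a regular cardinal;
\item (Rinot \cite{R12}) $\kappa$ is the successor of a singular cardinal;
\item (Rinot \cite{R14}) $\square(\kappa)$ holds;
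\item (Rinot and Zhang \cite{RZ21}) $\kappa$ is inaccessible and has a stationary subset that does not reflect at inaccessibles.
\end{enumerate}
In cases (1) and (3), both relations hold.
\end{ufact}

\begin{question} Are the two relations equivalent at every regular uncountable cardinal?
\end{question}

A uniform way to prove such equivalences is to compose a given coloring with a transformation of the plane.

\begin{udef}[\cite{RZ21}] $\pl_1(\kappa,1,\chi)$ asserts that there is a map $\mathbf t:[\kappa]^2\to[\kappa]^2$ such that:\footnote{The general principle $\pl_1(\kappa,\theta,\chi)$ has a third output coordinate, which carries no information when $\theta=1$.}
\begin{itemize}
\item if $\mathbf t(\alpha,\beta)=(\alpha^*,\beta^*)$, then $\alpha^*\le\alpha<\beta^*\le\beta$;
\item for every $\sigma<\chi$ and every family $\mathcal A$ of $\kappa$ many pairwise disjoint subsets of $\kappa$ of order-type $\sigma$, there is a stationary $S\s\kappa$ such that each $(\alpha^*,\beta^*)\in[S]^2$ satisfies $\mathbf t[a\times b]=\{(\alpha^*,\beta^*)\}$ for some $a<b$ from $\mathcal A$.
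\end{itemize}
\end{udef}

Thus $\pl_1(\kappa,1,3)$ turns rectangles into squares. The weakest instance, $\pl_1(\kappa,1,2)$, merely turns squares of cofinal sets into squares of stationary sets.
Transformations of this kind are obtained by walking along a $C$-sequence, and the following invariant measures how complicated such a sequence can be.

\begin{udef}[Lambie-Hanson and Rinot, \cite{LR21}] If $\kappa$ is weakly compact, then $\chi(\kappa):=0$. Otherwise, $\chi(\kappa)$ is the least cardinal $\chi\le\kappa$ such that for every $C$-sequence $\seq{C_\beta\mid\beta<\kappa}$, there is a cofinal $A\s\kappa$ each of whose proper initial segments is covered by $\chi$ many of the sets $C_\beta$.
\end{udef}

The inequality $\chi(\kappa)>1$ says that $\kappa$ carries a \emph{nontrivial} $C$-sequence in the sense of \cite{T07}.

\begin{ufact}\label{fact2}\leavevmode
\begin{enumerate}
\item (Todorcevic, \cite[Theorem~8.1.11]{T07}) If $\chi(\kappa)>1$, then $\kappa\nrightarrow[\kappa]^2_\omega$.
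\item (Rinot and Zhang, \cite[Lemma~2.16]{RZ21}) If $\pl_1(\kappa,1,2)$ holds, then $\chi(\kappa)>1$.
\item (Rinot and Zhang, \cite[Theorem~D]{RZ23}) If $V=L$, then $\pl_1(\kappa,1,\chi)$ holds for every infinite regular $\chi\le\chi(\kappa)$.
\end{enumerate}
\end{ufact}

\begin{question} Does a nontrivial $C$-sequence suffice? That is, does Clause~(1) have a rectangular version, and does the converse of Clause~(2) hold?
\end{question}

Some limitations at inaccessible cardinals are known. By \cite[Proposition~2.19]{RZ21}, $\pl_1(\kappa,1,\omega)$ may fail while $\pr_1(\kappa,\kappa,\kappa,\omega)$ holds, and in \cite[\S4]{LRZ}, failures of $\pr_1$ are derived from indecomposable ultrafilters. Neither result separates squares from rectangles.

In this paper, both questions are answered in the negative. For Question~1, the square relation holds with the largest possible number of colors, and the rectangular relation fails with the smallest.

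\begin{THMA} Suppose that $\kappa$ is weakly compact. Then, in some forcing extension, $\kappa$ is strongly inaccessible and:
\begin{enumerate}
\item $\kappa\nrightarrow[\kappa]^2_\kappa$ holds;
\item for every $c:[\kappa]^2\to2$, either there is a cofinal $A\s\kappa$ with $c[[A]^2]=\{1\}$, or there are cofinal $A,B\s\kappa$ with $c[A\circledast B]=\{0\}$.
\end{enumerate}
In particular, $\kappa\nrightarrow[\kappa;\kappa]^2_2$ and $\pr_1(\kappa,\kappa,2,3)$ both fail.
\end{THMA}

The same model takes care of both parts of Question~2.

\begin{THMB} In the extension of Theorem~A:
\begin{enumerate}
\item $\chi(\kappa)=\kappa$;
\item for every $f:[\kappa]^2\to\kappa$ satisfying $\alpha<f(\alpha,\beta)\le\beta$ for all $\alpha<\beta<\kappa$, there is a cofinal $A\s\kappa$ for which $f[[A]^2]$ is nonstationary.
\end{enumerate}
In particular, $\pl_1(\kappa,1,2)$ fails.
\end{THMB}

\begin{THMC} The following are equiconsistent:
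\begin{enumerate}
\item There is a weakly compact cardinal;
\item At some regular uncountable $\kappa$, $\kappa\nrightarrow[\kappa]^2_\kappa$ holds and $\kappa\nrightarrow[\kappa;\kappa]^2_2$ fails;
\item At some regular $\kappa\ge\aleph_2$, $\chi(\kappa)>1$ and $\pl_1(\kappa,1,2)$ fails.
\end{enumerate}
\end{THMC}

The outline of the construction goes back to Kunen \cite[\S3]{K78}: weak compactness is destroyed by a forcing that can be completed to the addition of one Cohen subset of $\kappa$, and hence can be resurrected.
Iterations over a generic square sequence that are absorbed by a threading forcing appear in \cite{CFM01} and \cite{HL17}, and generic squares are used in \cite{LR21} to control $\chi(\kappa)$.
Our conditions carry \emph{promises}, a term that we borrow from \cite[Chapter~V]{Sh98}.

The difficulty here is that two demands pull in opposite directions.
To keep the iteration distributive, each promise must be followed through limit stages by a branch. That branch lives in a model where weak compactness has been resurrected, and so it comes with a thread through the square sequence.
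But threads that are always present would make the $C$-sequence trivial.
We resolve this by allowing every thread to jump over an arbitrarily long interval. The ability to land afterwards is recorded as a further promise, which is in turn followed by further threads.
At suitable limit stages, every thread will have missed a final segment of a prescribed sequence of ordinals.

\subsection*{Conventions} In Sections \ref{sec1}--\ref{sec4}, $\kappa$ is strongly inaccessible. In a forcing poset, $q'\le q$ means that $q'$ is stronger. A poset is \emph{distributive} if any fewer than $\kappa$ dense open sets have a dense intersection.

\subsection*{Notation} For a set of ordinals $x$, let $\acc(x):=\{\alpha\in x\mid\sup(x\cap\alpha)=\alpha>0\}$ and $\nacc(x):=x\setminus\acc(x)$. We write $x\sq y$ if $x$ is an initial segment of $y$, and $x<y$ if every element of $x$ is below every element of $y$.
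A \emph{$C$-sequence} is a sequence $\seq{C_\beta\mid\beta<\kappa}$ in which $C_0=\emptyset$, $C_{\beta+1}=\{\beta\}$, and $C_\beta$ is a club in $\beta$ for $\beta\in\acc(\kappa)$.
The family of closed bounded subsets of $\kappa$, including $\emptyset$, is denoted by $\mathcal K$.

\subsection*{Organization of this paper}
In Section~\ref{sec1}, we attach a tree to the objects that are to be homogenized, and prove an extension lemma for it.
The iteration is defined in Section~\ref{sec2}. In Section~\ref{sec3}, we show that it is distributive and that weak compactness can be resurrected over each of its proper initial segments.
Theorems A, B and C are proved in Section~\ref{sec4} (see Corollaries \ref{corAB} and~\ref{corC}).

\section{Trees of rows}\label{sec1}

It is convenient to treat Theorem~A(2) and Theorem~B(2) together.

\begin{defn} An \emph{instance} is a pair $(c,f)$ such that:
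\begin{itemize}
\item $c:[\kappa]^2\to2$, and there are no cofinal $A,B\s\kappa$ with $c[A\circledast B]=\{0\}$;
\item $f:[\kappa]^2\to\kappa$, and $\alpha<f(\alpha,\beta)\le\beta$ for all $\alpha<\beta<\kappa$.
\end{itemize}
\end{defn}

Fix an instance $(c,f)$ for the rest of this section. For $\beta<\kappa$, the \emph{row} $s_\beta$ is the function with domain $\beta$ defined by
$$s_\beta(\varepsilon):=\{\alpha<\varepsilon\mid f(\alpha,\beta)=\varepsilon\}\cup\{\alpha\mid\alpha=\varepsilon\ \&\ c(\varepsilon,\beta)=0\}.$$
Let $S:=\{s_\beta\rest\gamma\mid\gamma\le\beta<\kappa\}$, ordered by inclusion. Every level of $S$ has size $<\kappa$. If $t$ is the union of a chain in $S$, then:
\begin{itemize}
\item[$(*)$] $t(\varepsilon)\s\varepsilon+1$ for all $\varepsilon\in\dom(t)$, and each ordinal belongs to $t(\varepsilon)$ for at most two values of $\varepsilon$.
\end{itemize}

A \emph{subtree} is a subset of $S$ closed under initial segments. It is \emph{tall} if it has nodes of every length below $\kappa$. It is \emph{pruned} if it is nonempty and each of its nodes has extensions in it of every greater length below $\kappa$.
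Since the levels are small, the nodes of a tall subtree $R$ that have arbitrarily long extensions in $R$ form a pruned subtree. We call it the \emph{pruned part} of $R$.

\begin{defn} Let $d$ be a closed subset of $\kappa$.
\begin{itemize}
\item A union $t$ of a chain in $S$ \emph{avoids} $d$ if $t(\varepsilon)\cap\nacc(d)=\emptyset$ for all $\varepsilon\in d\cap\dom(t)$.
\item $d$ is \emph{homogeneous} if $s_\beta$ avoids $d$ for every $\beta\in\nacc(d)$.
\item $d$ \emph{keeps} a subtree $R$ if $\{t\in R\mid t\text{ avoids }d\}$ is tall.
\end{itemize}
\end{defn}

Note that if $t$ avoids $d$, then it avoids all closed initial segments of $d$. If, in addition, $\dom(t)>\sup(d)$, then every extension of $t$ avoids $d$.

\begin{lemma}\label{homog} Suppose that $D$ is a homogeneous club in $\kappa$, and let $A:=\nacc(D)$. Then $c[[A]^2]=\{1\}$ and $f[[A]^2]\cap\acc(D)=\emptyset$.
\end{lemma}
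\begin{proof} Let $\alpha<\beta$ be in $A$. As $s_\beta$ avoids $D$, we have $\alpha\notin s_\beta(\alpha)$, so that $c(\alpha,\beta)=1$. If $\varepsilon:=f(\alpha,\beta)$ were in $\acc(D)$, then we would have $\varepsilon<\beta$ and $\alpha\in s_\beta(\varepsilon)\cap\nacc(D)$, which is impossible.
\end{proof}

\begin{lemma}[extension lemma]\label{extension} Suppose that $d\in\mathcal K$ is homogeneous, $\mathcal R$ is a nonempty family of fewer than $\kappa$ subtrees, and $d$ keeps every member of $\mathcal R$.

Then, for cofinally many $\beta<\kappa$, $d\cup\{\beta\}$ is homogeneous and keeps every member of $\mathcal R$.
\end{lemma}
\begin{proof} As $d$ keeps some subtree, there are cofinally many $\beta>\sup(d)$ for which $s_\beta$ avoids $d$. For each such $\beta$, the set $d\cup\{\beta\}$ is homogeneous. Thus, it suffices to fix $R\in\mathcal R$ and show that $d\cup\{\beta\}$ keeps $R$ for all large enough $\beta<\kappa$.

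Let $T$ be the pruned part of $\{t\in R\mid t\text{ avoids }d\}$. Fix an infinite regular $\mu$ with $|d|<\mu<\kappa$. For each $\delta<\kappa$ of cofinality $\mu$, pick $t_\delta\in T$ of length $\delta$. By $(*)$, the set $\{\varepsilon<\delta\mid t_\delta(\varepsilon)\cap d\neq\emptyset\}$ is bounded in $\delta$. By Fodor's lemma, there is then $\nu<\kappa$ for which the following subtree is tall:
$$T':=\{t\in T\mid t(\varepsilon)\cap d=\emptyset\text{ for all }\varepsilon\in\dom(t)\setminus\nu\}.$$

\begin{claim} The set $Y$ of all $\alpha<\kappa$ such that $\alpha\in t(\alpha)$ for every $t\in T'$ of length $>\alpha$ is bounded in $\kappa$.
\end{claim}
\begin{proof} Suppose not. By recursion on $i<\kappa$, pick $\alpha_i\in Y$ above $\sup_{j<i}\beta_j$, and then $\beta_i>\alpha_i$ with $s_{\beta_i}\rest(\alpha_i+1)\in T'$. For $j\le i$, we have $\alpha_j\in s_{\beta_i}(\alpha_j)$, that is, $c(\alpha_j,\beta_i)=0$. So $c$ is constantly $0$ on $\{\alpha_i\mid i<\kappa\}\circledast\{\beta_i\mid i<\kappa\}$, contradicting the fact that $(c,f)$ is an instance.
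\end{proof}

Let $\beta$ be above $\nu$, $\sup(Y)$ and $\sup(d)$. Pick $t\in T'$ of length $>\beta$ with $\beta\notin t(\beta)$. Then $t(\beta)\cap(d\cup\{\beta\})=\emptyset$, so that every extension of $t$ in $T$ avoids $d\cup\{\beta\}$. As $T$ is pruned, $d\cup\{\beta\}$ keeps $R$.
\end{proof}

\section{The iteration}\label{sec2}

By \cite[\S3]{K78}, a weakly compact cardinal $\kappa$ can be forced to be weakly compact and to remain so after any further forcing with $\Add(\kappa,1)$. Forcing next with $\Add(\kappa^+,1)$ yields $2^\kappa=\kappa^+$. This last step adds no subsets of $\kappa$, and hence no nice $\Add(\kappa,1)$-names for subsets of $\kappa$, so it preserves the indestructibility. From now on, we assume that the ground model $V$ satisfies:
\begin{itemize}
\item $\kappa$ is strongly inaccessible and $2^\kappa=\kappa^+$;
\item $\Add(\kappa,1)$ forces that $\kappa$ is weakly compact.
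\end{itemize}

\subsection{Squares and guides}
The first step of the iteration adds a square sequence with no restriction on its width.

\begin{defn} A condition in $\Sq$ is a sequence $s=\seq{\CC^s_\alpha\mid\alpha\in\acc(\gamma+1)}$, for some $\gamma\in\acc(\kappa)$ denoted by $\h(s)$, such that:
\begin{itemize}
\item $\CC^s_\alpha$ is a nonempty family of clubs in $\alpha$;
\item if $x\in\CC^s_\alpha$ and $\bar\alpha\in\acc(x)$, then $x\cap\bar\alpha\in\CC^s_{\bar\alpha}$.
\end{itemize}
The order is end-extension.
\end{defn}

\begin{lemma}\label{padding} Suppose that $s\in\Sq$, $x\in\CC^s_\alpha$, and $\gamma\in\acc(\kappa)\setminus\h(s)$. Then there is $s'\le s$ of height $\gamma+\omega$ with $x\cup\{\alpha\}\cup(\gamma,\gamma+\omega)\in\CC^{s'}_{\gamma+\omega}$.
\end{lemma}
\begin{proof} For each limit $\beta\in(\h(s),\gamma]$, let the only element of $\CC^{s'}_\beta$ be the interval $(\h(s),\beta)$. Let the only element of $\CC^{s'}_{\gamma+\omega}$ be the required set.
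\end{proof}

The next definition organizes the many partial threads that will be needed. It makes no reference to forcing.

\begin{defn} By recursion on nonzero $\xi\le\kappa^+$, define the following.
\begin{itemize}
\item A \emph{$\xi$-address} is a finite, possibly empty, sequence $\seq{(\eta_i,\sigma_i)\mid i<k}$ such that $\xi>\eta_0>\dots>\eta_{k-1}>0$ and each $\sigma_i$ is a finite sequence of $\eta_i$-guides.
\item A \emph{$\xi$-guide} is a function $b$ whose domain is a nonempty set of fewer than $\kappa$ many $\xi$-addresses, closed under initial segments, such that each $b(u)$ is a club in some element of $\acc(\kappa)$.
\end{itemize}
We write $b'\le b$ if $\dom(b)\s\dom(b')$ and $b(u)\sq b'(u)$ for all $u\in\dom(b)$.
For $u\in\dom(b)$, the guide $b/u$ is defined by $(b/u)(v):=b(u\cat v)$. The restriction of $b$ to $\eta$-addresses is denoted by $b\rest\eta$.
\end{defn}

If $u$ ends with $(\eta,\sigma)$, then $b/u$ is an $\eta$-guide. By induction, there are exactly $\kappa$ many $\xi$-guides for every nonzero $\xi<\kappa^+$.

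\begin{defn} For $\gamma<\kappa$, a guide $b'\le b$ is a \emph{$\gamma$-jump of $b$} if, for every $u\in\dom(b)$,
$$\sup(b'(u))>\gamma\quad\text{and}\quad b'(u)\cap(\gamma+1)\s b(u)\cup\{\sup(b(u))\}.$$
\end{defn}

Any extension of a $\gamma$-jump of $b$ is a $\gamma'$-jump of $b$ for all $\gamma'\le\gamma$.

\subsection{The posets}
We define posets $\QQ_\xi$ by recursion on nonzero $\xi\le\kappa^+$. Suppose that, for each nonzero $\eta<\xi$, we have defined $\QQ_\eta$ and a $\QQ_\eta$-name $\dot\DD_\eta$ as in Definition~\ref{iterand} below.

\begin{defn} A condition in $\QQ_\xi$ is a function $q$ with $0\in\dom(q)\in[\xi]^{<\kappa}$ such that $q(0)\in\Sq$ and, for every nonzero $\eta\in\dom(q)$:
\begin{itemize}
\item $q(\eta)=(d^q_\eta,\Sigma^q_\eta)$, where $d^q_\eta\in\mathcal K$ and $\Sigma^q_\eta$ is a set of fewer than $\kappa$ many finite sequences of $\eta$-guides;
\item $q\rest\eta$ is in $\QQ_\eta$ and forces that $q(\eta)\in\dot\DD_\eta$.
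\end{itemize}
Let $q'\le q$ iff $\dom(q)\s\dom(q')$, $q'(0)\le q(0)$, and $d^q_\eta\sq d^{q'}_\eta$ and $\Sigma^q_\eta\s\Sigma^{q'}_\eta$ for all nonzero $\eta\in\dom(q)$. We write $\h(q)$ and $\CC^q_\alpha$ for $\h(q(0))$ and $\CC^{q(0)}_\alpha$.
\end{defn}

Suppose that $q\in\QQ_\xi$, and that $r\in\QQ_\eta$ extends $q\rest\eta$, where $0<\eta<\xi$. By induction on the coordinates, $r\cup q\rest[\eta,\xi)$ is a condition extending both $r$ and $q$. In particular, a $\QQ_\xi$-generic filter $G_\xi$ induces a $\QQ_\eta$-generic filter $G_\eta:=G_\xi\cap\QQ_\eta$.

\begin{defn} A condition $q\in\QQ_\xi$ \emph{certifies} a $\xi$-guide $b$ if, for every $u\in\dom(b)$:
\begin{itemize}
\item $\sup(b(u))\le\h(q)$ and $b(u)\in\CC^q_{\sup(b(u))}$;
\item if $u$ ends with $(\eta,\sigma)$, then $\eta\in\dom(q)$ and $\sigma\cat\seq{b/u}\in\Sigma^q_\eta$.
\end{itemize}
Let $\PP_\xi$ be the set of all pairs $(q,b)$ such that $q\in\QQ_\xi$ certifies $b$, ordered coordinatewise. In $V[G_\xi]$, let $\BB_\xi$ be the poset of all $\xi$-guides that are certified by some member of $G_\xi$.
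\end{defn}

Every condition certifies some guide, and if $q$ certifies $b$, then so does every extension of $q$. Thus $\PP_\xi$ is dense in $\QQ_\xi*\dot\BB_\xi$. If $(q,b)\in\PP_\xi$ and $u\in\dom(b)$ ends with $(\eta,\sigma)$, then $(q\rest\eta,b/u)\in\PP_\eta$. For $\xi<\kappa^+$, both $\QQ_\xi$ and $\PP_\xi$ have size $\kappa$.

\begin{defn} We say that $\xi$ is \emph{good} if:
\begin{itemize}
\item[(G1)] $\QQ_\xi$ and $\PP_\xi$ are distributive;
\item[(G2)] if $\xi<\kappa^+$, then $\PP_\xi$ forces that $\kappa$ is weakly compact;
\item[(G3)] $\QQ_\xi$ forces that, for all $b\in\BB_\xi$ and $\gamma<\kappa$, there is a $\gamma$-jump of $b$ in $\BB_\xi$.
\end{itemize}
\end{defn}

The name $\dot\DD_\eta$ will be defined under the assumption that $\eta$ is good. Theorem~\ref{good} shows that this assumption is always met, so that the recursion never halts.

\subsection{The iterands}
Suppose that $0<\eta<\kappa^+$ and that $\eta$ is good. Work in $V[G_\eta]$.
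A bookkeeping function provides us with a pair $(c,f)$. If it is not an instance, then replace it by the instance given by $c(\alpha,\beta):=1$ and $f(\alpha,\beta):=\beta$. Let $S$ be the corresponding tree from Section~\ref{sec1}.

For every finite sequence $\sigma$ of elements of $\BB_\eta$, we define a pruned subtree $R_\sigma$ and a $\BB_\eta$-name $\dot e_\sigma$. Let $R_\emptyset$ be the pruned part of $S$.

$\br$ Given $R_\sigma$, let $\dot e_\sigma$ be a name for the union of a cofinal branch through $R_\sigma$, such that for every $t\in R_\sigma$, some condition forces that $t\s\dot e_\sigma$.

To see that there is such a name, note that by (G3), $\BB_\eta$ has an antichain of size $\kappa$: fix $b\in\BB_\eta$ and take jumps $b'$ of $b$ with distinct values of $\min(b'(\emptyset)\setminus(\sup(b(\emptyset))+1))$. By (G2), $\BB_\eta$ forces that every node of $R_\sigma$ lies on a cofinal branch through $R_\sigma$. As $|R_\sigma|=\kappa$, we may mix names for these branches over a maximal antichain.

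$\br$ Given $\dot e_\sigma$ and $b\in\BB_\eta$, let
$$R_{\sigma\cat\seq b}:=\{t\in R_\sigma\mid\text{for every }\gamma<\kappa,\text{ some }\gamma\text{-jump of }b\text{ in }\BB_\eta\text{ forces }t\s\dot e_\sigma\}.$$
This is a subtree, and it is nonempty by (G3). To see that it is pruned, let $t$ be one of its nodes and let $\dom(t)<\nu<\kappa$. For each $\gamma<\kappa$, there is a $\gamma$-jump of $b$ that forces $t\s\dot e_\sigma$ and decides $\dot e_\sigma\rest\nu$. One value occurs for cofinally many $\gamma$, and this value is an extension of $t$ in $R_{\sigma\cat\seq b}$.

\begin{lemma}\label{promise} In $V[G_\eta]$, let $d\in\mathcal K$, $\sigma\in{}^{<\omega}\BB_\eta$ and $b\in\BB_\eta$.
\begin{enumerate}
\item If $d$ keeps $R_\sigma$, then some condition forces that $\dot e_\sigma$ avoids $d$.
\item If $d$ keeps $R_{\sigma\cat\seq b}$, then for every $\gamma<\kappa$, some $\gamma$-jump of $b$ forces that $\dot e_\sigma$ avoids $d$.
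\item If $b$ forces that $\dot e_\sigma$ avoids $d$, then $d$ keeps both $R_\sigma$ and $R_{\sigma\cat\seq b}$.
\end{enumerate}
\end{lemma}
\begin{proof} For (1) and (2), pick a node $t$ of the relevant tree that avoids $d$ and has length $>\sup(d)$, and then a suitable condition forcing that $t\s\dot e_\sigma$.
For (3), each node of $R_{\sigma\cat\seq b}$ is forced by some extension of $b$ to be an initial segment of $\dot e_\sigma$, and hence avoids $d$. Now recall that $R_{\sigma\cat\seq b}$ is a tall subtree contained in $R_\sigma$.
\end{proof}

\begin{defn}\label{iterand} $\DD_\eta$ is the set of all pairs $(d,\Sigma)$ such that:
\begin{itemize}
\item $d\in\mathcal K$ is homogeneous;
\item $\Sigma\s{}^{<\omega}\BB_\eta$ is nonempty, of size $<\kappa$, and closed under initial segments;
\item $d$ keeps $R_\sigma$ for every $\sigma\in\Sigma$.
\end{itemize}
We refer to the elements of $\Sigma$ as \emph{promises}.
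\end{defn}

For instance, $(\emptyset,\{\emptyset\})\in\DD_\eta$. Back in $V$, fix $\QQ_\eta$-names for all of the above objects. For $(r,b)\in\PP_\eta$, we say that $(r,b)$ forces a statement about $\dot e_\sigma$ if $r$ forces that $b$ forces it. The coordinate $\eta$ will always be clear from the context.

As $2^\kappa=\kappa^+$, we may choose the bookkeeping so that, for every nonzero $\xi<\kappa^+$, every nice $\QQ_\xi$-name for a pair of functions from $[\kappa]^2$ to $\kappa$ is considered at some stage $\eta\ge\xi$.

\section{Distributivity and resurrection}\label{sec3}

Throughout this section, $0<\xi\le\kappa^+$, and every nonzero $\eta<\xi$ is assumed to be good. Our goal is to prove that $\xi$ is good.

For $q\in\QQ_\xi$, let $W(q)$ be the set of all $\xi$-addresses each of whose entries $(\eta,\sigma)$ satisfies $\eta\in\dom(q)$ and $\sigma\in\Sigma^q_\eta$. Note that $\emptyset\in W(q)$, and that $\dom(b)\s W(q)$ whenever $q$ certifies $b$.

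\begin{defn} A condition $(q',b')\in\PP_\xi$ \emph{serves} $q\in\QQ_\xi$ if $q'\le q$ and:
\begin{itemize}
\item[(S1)] $W(q)\s\dom(b')$, and $\sup(b'(u))>\h(q)$ for all $u\in W(q)$;
\item[(S2)] $\sup(d^q_\eta)<\h(q')$ and $\h(q)<\sup(d^{q'}_\eta)$ for all nonzero $\eta\in\dom(q)$;
\item[(S3)] if $u\in W(q)$ ends with $(\eta,\sigma)$, then $(q'\rest\eta,b'/u)$ forces that $\dot e_\sigma$ avoids $d^q_\eta$, and that $\dot e_\sigma(\varepsilon)\cap d^q_\eta=\emptyset$ for all $\varepsilon\ge\h(q')$.
\end{itemize}
A decreasing sequence $\seq{(q_i,b_i)\mid i<\lambda}$ in $\PP_\xi$, with $\lambda\in\acc(\kappa)$, is \emph{guided} if $(q_{i+1},b_{i+1})$ serves $q_i$ for all $i<\lambda$.
\end{defn}

If $p$ serves $q$, then every extension of $p$ serves every condition weaker than $q$.

\begin{defn} A condition $(q,b)\in\PP_\xi$ is \emph{flat} if, for every $u\in\dom(b)$, we have $\sup(b(u))=\h(q)$, and if $u$ ends with $(\eta,\sigma)$, then $(q\rest\eta,b/u)$ forces that $\dot e_\sigma$ avoids $d^q_\eta$.
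\end{defn}

\begin{lemma}[limit lemma]\label{limit} Every guided sequence $\seq{(q_i,b_i)\mid i<\lambda}$ has a flat lower bound $(q,b)$ such that, for $\delta:=\sup_{i<\lambda}\h(q_i)$:
\begin{enumerate}
\item $\h(q)=\delta$ and $\dom(q)=\bigcup_{i<\lambda}\dom(q_i)$;
\item $\dom(b)=\bigcup_{i<\lambda}\dom(b_i)$, and $b(u)=\bigcup\{b_i(u)\mid u\in\dom(b_i)\}$;
\item $\CC^q_\delta=\im(b)$.
\end{enumerate}
\end{lemma}
\begin{proof} By (S1), the heights are strictly increasing. Define $b$ by Clause~(2). As $\dom(b_i)\s W(q_i)$, (S1) implies that $\dom(b)=\bigcup_{i<\lambda}W(q_i)$ and that each $b(u)$ is a club in $\delta$.

Define $q$ on $\bigcup_{i<\lambda}\dom(q_i)$ as follows. Let $q(0)$ extend $\bigcup_{i<\lambda}q_i(0)$ by the single new level $\CC^q_\delta:=\im(b)$. Since each $b_i$ is certified by $q_i$, we have $q(0)\in\Sq$. For nonzero $\eta\in\dom(q)$, with unions taken over those $i$ for which $\eta\in\dom(q_i)$, let
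\begin{align*}
d^q_\eta&:=\bigcup\nolimits_i d^{q_i}_\eta\cup\{\delta\},\\
\Sigma^q_\eta&:=\bigcup\nolimits_i\Sigma^{q_i}_\eta\cup\{\sigma\cat\seq{b/u}\mid u\in\dom(b)\text{ ends with }(\eta,\sigma)\}.
\end{align*}
By (S2), $\bigcup_i d^{q_i}_\eta$ is a club in $\delta$. So $d^q_\eta\in\mathcal K$ and $\nacc(d^q_\eta)=\bigcup_i\nacc(d^{q_i}_\eta)$.

We verify that $q\in\QQ_\xi$ by induction on the coordinates. Suppose that $\eta\in\dom(q)$ is nonzero and $q\rest\eta\in\QQ_\eta$. Then $q\rest\eta$ extends every $q_i\rest\eta$.

Consider any $u\in\dom(b)$ that ends with $(\eta,\sigma)$, for some $\sigma$. By construction, $q\rest\eta$ certifies $b/u$. For all large enough $i<\lambda$, we have $u\in W(q_i)$, and $(q\rest\eta,b/u)$ extends $(q_{i+1}\rest\eta,b_{i+1}/u)$. By (S3), it forces that $\dot e_\sigma$ avoids $d^{q_i}_\eta$ and that $\dot e_\sigma(\delta)\cap d^{q_i}_\eta=\emptyset$. Hence, it forces that $\dot e_\sigma$ avoids $d^q_\eta$. By Lemma~\ref{promise}(3), $q\rest\eta$ forces that $d^q_\eta$ keeps $R_\sigma$ and $R_{\sigma\cat\seq{b/u}}$.

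This takes care of all the promises in $\Sigma^q_\eta$, since $\seq{(\eta,\sigma)}\in\dom(b)$ for every $\sigma\in\bigcup_i\Sigma^{q_i}_\eta$. Finally, $q\rest\eta$ forces that $d^q_\eta$ is homogeneous, because it forces this of each $d^{q_i}_\eta$. So $q\rest\eta$ forces that $q(\eta)\in\dot\DD_\eta$.

It is now clear that $q$ certifies $b$, and flatness was verified along the way.
\end{proof}

We call the condition constructed above the \emph{limit} of the guided sequence.

\begin{lemma}\label{serve} Every $(q,b)\in\PP_\xi$ has an extension that serves $q$.
\end{lemma}
\begin{proof} By induction on $\xi$. If $\dom(q)\s\eta$ for some $\eta<\xi$, then $(q,b)\in\PP_\eta$, and we appeal to the induction hypothesis. This leaves three cases.

\smallskip
\underline{Case 1.} Suppose that $\xi=1$. Then $W(q)=\{\emptyset\}$, and it suffices to apply Lemma~\ref{padding} to $b(\emptyset)$.

\smallskip
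\underline{Case 2.} Suppose that $\xi=\eta+1$ for a nonzero $\eta\in\dom(q)$. Write $r:=q\rest\eta$ and $(d,\Sigma):=q(\eta)$. Work in $V[G_\eta]$, where $r\in G_\eta$. By the induction hypothesis, the following set is dense and open in $\BB_\eta$:
$$E:=\{a\in\BB_\eta\mid(r',a)\text{ serves }r\text{ for some }r'\in G_\eta\}.$$
Pick $a_*\in E$ extending $b\rest\eta$. By Lemma~\ref{extension}, pick an end-extension $d'$ of $d$ with $\sup(d')>\h(q)$ and $(d',\Sigma)\in\DD_\eta$.

For each $\sigma\in\Sigma$, write $w_\sigma:=\seq{(\eta,\sigma)}$, and choose $a_\sigma\in\BB_\eta$ forcing that $\dot e_\sigma$ avoids $d'$, as follows.

$\br$ If $w_\sigma\notin\dom(b)$, then use Lemma~\ref{promise}(1).

$\br$ If $w_\sigma\in\dom(b)$, then $\sigma\cat\seq{b/w_\sigma}\in\Sigma$, so by Lemma~\ref{promise}(2), we may take $a_\sigma\le b/w_\sigma$.

By extending $a_\sigma$, we may assume that $a_\sigma\in E$. By $(*)$ and the regularity of $\kappa$ in the extension by $\BB_\eta$, we may also assume that, for some $\nu_\sigma<\kappa$, $a_\sigma$ forces that $\dot e_\sigma(\varepsilon)\cap d=\emptyset$ for all $\varepsilon\ge\nu_\sigma$. Put $\Sigma':=\Sigma\cup\{\sigma\cat\seq{a_\sigma}\mid\sigma\in\Sigma\}$. By Lemma~\ref{promise}(3), $(d',\Sigma')\in\DD_\eta$.

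As $\QQ_\eta$ is distributive, $\seq{(a_\sigma,\nu_\sigma)\mid\sigma\in\Sigma}$ lies in $V$, and any fewer than $\kappa$ members of $G_\eta$ have a common extension in $G_\eta$. So we may pick $r'\in G_\eta$ that forces all of the above, such that $\h(r')$ is above $\sup(d)$ and all of the $\nu_\sigma$, and such that $(r',a_*)$ and each $(r',a_\sigma)$ are conditions serving $r$.

Let $q':=r'\cup\{(\eta,(d',\Sigma'))\}$. Let $b'$ be the guide that agrees with $a_*$ on $\eta$-addresses, and whose remaining values are given by $b'/w_\sigma:=a_\sigma$ for $\sigma\in\Sigma$. Then $(q',b')\in\PP_\xi$ extends $(q,b)$. Every element of $W(q)$ is either in $W(r)$ or of the form $w_\sigma\cat v$ with $\sigma\in\Sigma$ and $v\in W(r)$. Clause (S2) at $\eta$ and Clause (S3) at $w_\sigma$ were arranged explicitly. All the other requirements hold because $(r',a_*)$ and $(r',a_\sigma)$ serve $r$.

\smallskip
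\underline{Case 3.} Suppose that $\xi$ is a limit ordinal of cofinality $\mu<\kappa$. Fix an increasing and continuous sequence $\seq{\xi_i\mid i\le\mu}$ of nonzero ordinals with $\xi_\mu=\xi$. We construct a decreasing sequence of conditions $(r_i,a_i)\in\PP_{\xi_i}$ with $(r_i,a_i)\le(q\rest\xi_i,b\rest\xi_i)$, starting with $(r_0,a_0):=(q\rest\xi_0,b\rest\xi_0)$.

Given $(r_i,a_i)$ with $i<\mu$, let $r_i^+:=r_i\cup q\rest[\xi_i,\xi_{i+1})$. Let $a_i^+$ be the union of $a_i$ with the restriction of $b$ to those addresses whose first entry $(\eta,\sigma)$ has $\eta\in[\xi_i,\xi_{i+1})$. For nonempty $u\in\dom(a_i^+)$, the guide $a_i^+/u$ is either $a_i/u$ or $b/u$, so that $(r_i^+,a_i^+)\in\PP_{\xi_{i+1}}$. By the induction hypothesis, let $(r_{i+1},a_{i+1})\in\PP_{\xi_{i+1}}$ be an extension of it that serves $r_i^+$.

At a limit stage $j\le\mu$, the sequence constructed so far is guided, and we let $(r_j,a_j)$ be its limit. This condition lies in $\PP_{\xi_j}$ and extends $(q\rest\xi_j,b\rest\xi_j)$.

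In the end, $(r_\mu,a_\mu)$ extends $(q,b)$ and serves $q\rest\xi_i$ for every $i<\mu$. Each requirement in (S1)--(S3) involves a single coordinate or a single address, so $(r_\mu,a_\mu)$ serves $q$.
\end{proof}

\begin{thm}\label{good} $\xi$ is good.
\end{thm}
\begin{proof} By Lemmas \ref{limit} and~\ref{serve}, below any condition of $\PP_\xi$ we can build a guided sequence that meets fewer than $\kappa$ prescribed dense open sets, and then take its limit. So $\PP_\xi$ is distributive. As $\PP_\xi$ is dense in $\QQ_\xi*\dot\BB_\xi$, so is $\QQ_\xi$. This proves (G1). The next claim yields (G2).

\begin{claim} If $\xi<\kappa^+$, then $\PP_\xi$ is forcing equivalent to $\Add(\kappa,1)$.
\end{claim}
\begin{proof} Enumerate $\PP_\xi$ as $\{p_\alpha\mid\alpha<\kappa\}$. Applying Lemma~\ref{padding} to $b(\emptyset)$ with different values of $\gamma$, we see that every condition $(q,b)$ has $\kappa$ many pairwise incompatible extensions. Using distributivity at limit stages, construct maximal antichains $\seq{Z_\alpha\mid\alpha<\kappa}$, each refining the earlier ones, such that:
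\begin{itemize}
\item each $(q,b)\in Z_\alpha$ has $\kappa$ many extensions in $Z_{\alpha+1}$, and all of them serve $q$;
\item some member of $Z_{\alpha+1}$ extends $p_\alpha$.
\end{itemize}
For $\lambda\in\acc(\kappa)$, any decreasing sequence in $\prod_{\alpha<\lambda}Z_\alpha$ is guided. So it has a lower bound, and hence has a lower bound in $Z_\lambda$ and $\kappa$ many lower bounds in $Z_{\lambda+1}$. It follows that the dense set $\bigcup_{\alpha<\kappa}Z_{\alpha+1}$ is isomorphic to the set of all elements of ${}^{<\kappa}\kappa$ of successor length, ordered by reverse inclusion.
\end{proof}

It remains to verify (G3). Work in $V[G_\xi]$, and let $b\in\BB_\xi$ and $\gamma<\kappa$.
By Lemma~\ref{padding} and genericity, there is a limit $\gamma'\ge\gamma$ such that
$$x:=b(\emptyset)\cup\{\sup(b(\emptyset))\}\cup(\gamma',\gamma'+\omega)$$
belongs to $\CC^q_{\gamma'+\omega}$ for some $q\in G_\xi$.

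\begin{claim} For every $w=\seq{(\eta,\sigma)}$ in $\dom(b)$, there are $q\in G_\xi$ and a $\gamma$-jump $a_w$ of $b/w$ such that $(q\rest\eta,a_w)\in\PP_\eta$ and $\sigma\cat\seq{a_w}\in\Sigma^q_\eta$.
\end{claim}
\begin{proof} We give a density argument. Let $q$ be any condition that certifies $b$, so that $\sigma\cat\seq{b/w}\in\Sigma^q_\eta$. By Clauses (2) and (3) of Lemma~\ref{promise}, there are $r\le q\rest\eta$ in $\QQ_\eta$ and a $\gamma$-jump $a_w$ of $b/w$, certified by $r$, such that $r$ forces that $(d^q_\eta,\Sigma^q_\eta\cup\{\sigma\cat\seq{a_w}\})$ is in $\dot\DD_\eta$. Now replace $q\rest\eta$ by $r$, and $q(\eta)$ by this pair.
\end{proof}

Define $b'$ by $b'(\emptyset):=x$ and $b'/w:=a_w$ for all $w\in\dom(b)$ of length one. By (G1), $b'\in V$, and a single member of $G_\xi$ extends all the conditions just found. That member certifies $b'$. So $b'$ is a $\gamma$-jump of $b$ in $\BB_\xi$.
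\end{proof}

\section{The final model}\label{sec4}

By Theorem~\ref{good}, the recursion defines $\QQ:=\QQ_{\kappa^+}$ and $\PP:=\PP_{\kappa^+}$, and everything in Section~\ref{sec3} applies to them. Let $G$ be $\QQ$-generic. As $\QQ$ is distributive, it adds no bounded subsets of $\kappa$, and $\kappa$ is strongly inaccessible in $V[G]$.

\subsection{Homogeneous sets}

\begin{lemma}\label{cc} $\QQ$ has the $\kappa^+$-cc.
\end{lemma}
\begin{proof} Let $\seq{q_\alpha\mid\alpha<\kappa^+}$ be conditions. If $\cf(\alpha)=\kappa$, then $q_\alpha\rest\alpha\in\QQ_\eta$ for some $\eta<\alpha$. As $|\QQ_\eta|=\kappa$ for nonzero $\eta<\kappa^+$, Fodor's lemma yields $\alpha<\beta$ with $q_\alpha\rest\alpha=q_\beta\rest\beta$ and $\dom(q_\alpha)\s\beta$. Then $q_\alpha\cup q_\beta\rest[\beta,\kappa^+)$ extends both $q_\alpha$ and $q_\beta$.
\end{proof}

\begin{thm}\label{positive} In $V[G]$, for every instance $(c,f)$, there is a cofinal $A\s\kappa$ such that $c[[A]^2]=\{1\}$ and $f[[A]^2]$ is nonstationary.
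\end{thm}
\begin{proof} By Lemma~\ref{cc}, $(c,f)$ belongs to $V[G_\xi]$ for some $\xi<\kappa^+$, and so it is provided by the bookkeeping at some stage $\eta\ge\xi$. Being an instance in $V[G]$, it is an instance in $V[G_\eta]$. Hence it is the pair used to define $\DD_\eta$.

Let $D:=\bigcup\{d^q_\eta\mid q\in G,\ \eta\in\dom(q)\}$. Any condition can be extended to have $\eta$ in its domain, so by Lemma~\ref{extension} and genericity, $D$ is cofinal in $\kappa$. As the union of a $\sq$-chain of closed homogeneous sets, $D$ is a homogeneous club. Now appeal to Lemma~\ref{homog}.
\end{proof}

\subsection{The $C$-sequence number}
In $V[G]$, for $\alpha\in\acc(\kappa)$, let $\CC_\alpha$ be the common value of $\CC^q_\alpha$ for $q\in G$ of height $\ge\alpha$. Fix a $C$-sequence $\seq{C_\beta\mid\beta<\kappa}$ with $C_\beta\in\CC_\beta$ for all $\beta\in\acc(\kappa)$, and fix a name for it that is forced to have this property. By coherence:
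\begin{itemize}
\item[$(**)$] for all $\delta\in\acc(\kappa)$ and $\beta<\kappa$, the set $C_\beta\cap\delta$ is either bounded in $\delta$ or an element of $\CC_\delta$.
\end{itemize}

\begin{thm}\label{chi} In $V[G]$, for every cofinal $A\s\kappa$ and every cardinal $\theta<\kappa$, there is $\delta<\kappa$ such that $A\cap\delta$ is not covered by $\theta$ many of the sets $C_\beta$.
\end{thm}
\begin{proof} Suppose that $q_0$ forces that $\dot A$ is cofinal in $\kappa$, and pick $b_0$ with $(q_0,b_0)\in\PP$. Fix an infinite regular $\mu$ with $\theta<\mu<\kappa$. We construct a guided sequence $\seq{(q_i,b_i)\mid i<\mu}$ and ordinals $\varepsilon_i$, taking limits at limit stages.

Given $(q_i,b_i)$, pick $q'\le q_i$ and $\varepsilon_i>\h(q_i)$ such that $q'$ forces that $\varepsilon_i\in\dot A$. By (G3), there is $(q'',b'')\le(q',b_i)$ such that $b''$ is an $\varepsilon_i$-jump of $b_i$. By Lemma~\ref{serve}, let $(q_{i+1},b_{i+1})$ be an extension of $(q'',b'')$ that serves $q_i$. For every $u\in\dom(b_i)$, we then have
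$$\varepsilon_i\notin b_{i+1}(u)\quad\text{and}\quad\varepsilon_i<\sup(b_{i+1}(u))\le\h(q_{i+1}).$$

Let $(q,b)$ be the limit of the sequence, and put $\delta:=\h(q)$. Then $\seq{\varepsilon_i\mid i<\mu}$ is increasing and cofinal in $\delta$. Each member of $\CC^q_\delta$ is of the form $b(u)$, with $u\in\dom(b_j)$ for some $j<\mu$, and so it omits $\varepsilon_i$ for all $i\ge j$.
By $(**)$, $q$ forces that each $C_\beta$ contains $\varepsilon_i$ for only boundedly many $i<\mu$. As $\mu$ remains regular, $q$ forces that $\theta$ many of these sets cannot cover $\dot A\cap\delta$.
\end{proof}

\subsection{A strong coloring}
We use the number of steps in the walk along $\seq{C_\beta\mid\beta<\kappa}$ \cite{T87,T07}. It is defined by $\rho_2(\varepsilon,\varepsilon):=0$ and, for $\varepsilon<\beta$,
$$\rho_2(\varepsilon,\beta):=1+\rho_2(\varepsilon,\min(C_\beta\setminus\varepsilon)).$$
For $\alpha<\beta<\kappa$, let $\Delta(\alpha,\beta)$ be the least $\varepsilon<\alpha$ with $\rho_2(\varepsilon,\alpha)\neq\rho_2(\varepsilon,\beta)$, or $0$ if there is none. In $V$, fix $h:\kappa\to\kappa$ such that the preimage of every singleton contains cofinally many successor ordinals.

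\begin{thm}\label{negative} In $V[G]$, the coloring $h\circ\Delta$ witnesses $\kappa\nrightarrow[\kappa]^2_\kappa$.
\end{thm}
\begin{proof} First, work in $V[G]$, and let $X\s\kappa$ be cofinal. For $\delta\in\acc(\kappa)$, let $\beta_\delta:=\min(X\setminus\delta)$. Walk from $\beta^0:=\beta_\delta$ towards $\delta$ by setting $\beta^{j+1}:=\min(C_{\beta^j}\setminus\delta)$, and stop at the first $k$ with $\sup(C_{\beta^k}\cap\delta)=\delta$. This happens at the latest when $\delta$ is reached. Put
$$z_\delta:=\seq{C_{\beta^j}\cap\delta\mid j<k}\quad\text{and}\quad x_\delta:=C_{\beta^k}\cap\delta.$$
Then $z_\delta$ is a finite sequence of bounded subsets of $\delta$, and $x_\delta\in\CC_\delta$ by $(**)$. Write $\seq{y_j\mid j\le k}:=z_\delta\cat\seq{x_\delta}$. For $\varepsilon<\delta$, the walk from $\beta_\delta$ to $\varepsilon$ follows the walk to $\delta$ up to the least $j\le k$ with $y_j\setminus\varepsilon\neq\emptyset$. For this $j$,
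\begin{equation}\label{walk}\tag{$\dagger$}
\rho_2(\varepsilon,\beta_\delta)=j+1+\rho_2(\varepsilon,\min(y_j\setminus\varepsilon)).
\end{equation}
For every finite sequence $z$ of bounded subsets of $\kappa$, let
$$Y_z:=\{x\mid x\sq x_\delta\text{ for some }\delta\in\acc(\kappa)\text{ with }z_\delta=z\}.$$

Now, work in $V$. Let $\tau<\kappa$, and suppose that $q_0$ forces that $\dot X$ is cofinal in $\kappa$. Let $\dot Y_z$ name the sets derived from $\dot X$ as above, and pick $b_0$ with $(q_0,b_0)\in\PP$. We shall find an extension of $q_0$ forcing that the color $\tau$ is attained on $[\dot X]^2$.

\begin{claim} There are $(q,b)\le(q_0,b_0)$, an address $u\in\dom(b)$ and a sequence $z$ such that, for every $(q',b')\le(q,b)$, the condition $q'$ forces that $b'(u)\in\dot Y_z$.
\end{claim}
\begin{proof} Suppose not. Then, for all $(q,b)\le(q_0,b_0)$, all $u\in\dom(b)$ and all $z$, the set of $(q',b')\le(q,b)$ such that $q'$ forces $b'(u)\notin\dot Y_z$ is dense below $(q,b)$. It is also open, since $Y_z$ is closed under initial segments.

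By the distributivity of $\PP$ and Lemma~\ref{serve}, we can build a guided sequence $\seq{(q_n,b_n)\mid n<\omega}$ such that $q_{n+1}$ forces $b_{n+1}(u)\notin\dot Y_z$ for every $u\in\dom(b_n)$ and every finite sequence $z$ of subsets of $\h(q_n)$. Let $(q,b)$ be its limit, and put $\delta:=\h(q)$. As $\CC^q_\delta=\im(b)$, the condition $q$ forces that $\CC_\delta\cap\dot Y_z=\emptyset$ for every finite sequence $z$ of bounded subsets of $\delta$. This contradicts the fact that $x_\delta\in\CC_\delta\cap Y_{z_\delta}$.
\end{proof}

Fix $(q,b)$, $u$ and $z$ as in the claim. By passing to the limit of a guided sequence below $(q,b)$, we may assume that $(q,b)$ is flat. Put $\gamma:=\h(q)$. Pick a successor ordinal $\varepsilon>\gamma$, above all the sets that occur in $z$, with $h(\varepsilon)=\tau$. Define guides $a_0,a_1\le b$, both with domain $\dom(b)$, by
$$a_0(v):=b(v)\cup[\gamma,\varepsilon+\omega)\quad\text{and}\quad a_1(v):=a_0(v)\setminus\{\varepsilon\}.$$

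\begin{claim} Some $q^*\le q$ certifies both $a_0$ and $a_1$.
\end{claim}
\begin{proof} Let $q^*$ have the same domain as $q$. Obtain $q^*(0)$ from $q(0)$ by letting
$$\CC^{q^*}_\alpha:=\{a_l(v)\cap\alpha\mid l<2,\ v\in\dom(b)\}$$
for all limit $\alpha\in(\gamma,\varepsilon+\omega]$. As each $b(v)$ is in $\CC^q_\gamma$ and $\varepsilon$ is a successor, $q^*(0)\in\Sq$. For nonzero $\eta\in\dom(q)$, let $d^{q^*}_\eta:=d^q_\eta$ and
$$\Sigma^{q^*}_\eta:=\Sigma^q_\eta\cup\{\sigma\cat\seq{a_l/v}\mid l<2,\ v\in\dom(b)\text{ ends with }(\eta,\sigma)\}.$$
Suppose inductively that $q^*\rest\eta$ is a condition, and let $v\in\dom(b)$ end with $(\eta,\sigma)$. Then $(q^*\rest\eta,a_l/v)$ is an element of $\PP_\eta$ that extends $(q\rest\eta,b/v)$. By flatness, it forces that $\dot e_\sigma$ avoids $d^q_\eta$. By Lemma~\ref{promise}(3), $q^*\rest\eta$ forces that $q^*(\eta)\in\dot\DD_\eta$. So $q^*\in\QQ$, and it certifies $a_0$ and $a_1$ by construction.
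\end{proof}

Both $(q^*,a_0)$ and $(q^*,a_1)$ extend $(q,b)$, so $q^*$ forces that $a_0(u),a_1(u)\in\dot Y_z$. Work in an extension by a generic filter containing $q^*$. For $l<2$, pick $\delta_l$ with $z_{\delta_l}=z$ and $a_l(u)\sq x_{\delta_l}$. Let $k$ be the length of $z$.

The sets $x_{\delta_0}$ and $x_{\delta_1}$ agree below $\varepsilon$, and both contain the predecessor of $\varepsilon$. So, by \eqref{walk}, the functions $\rho_2(\cdot,\beta_{\delta_0})$ and $\rho_2(\cdot,\beta_{\delta_1})$ agree below $\varepsilon$. On the other hand, \eqref{walk} gives
$$\rho_2(\varepsilon,\beta_{\delta_0})=k+1\quad\text{and}\quad\rho_2(\varepsilon,\beta_{\delta_1})=k+1+\rho_2(\varepsilon,\varepsilon+1)=k+2.$$
Thus $\beta_{\delta_0}$ and $\beta_{\delta_1}$ are distinct elements of $X$ above $\varepsilon$, and the color of this pair is $h(\varepsilon)=\tau$.
\end{proof}

\subsection{The main results}
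We can now derive Theorems A and~B.

\begin{cor}\label{corAB} In $V[G]$, $\kappa$ is strongly inaccessible and:
\begin{enumerate}
\item $\kappa\nrightarrow[\kappa]^2_\kappa$ holds and $\chi(\kappa)=\kappa$;
\item every $c:[\kappa]^2\to2$ is either constantly $1$ on the square of a cofinal set, or constantly $0$ on a rectangle with cofinal sides;
\item for every nonzero $n<\omega$, every $c:[\kappa]^2\to n$, and all cofinal $A_0,B_0\s\kappa$, there are cofinal $A\s A_0$ and $B\s B_0$ such that $c$ is constant on $A\circledast B$;
\item for every $f:[\kappa]^2\to\kappa$ with $\alpha<f(\alpha,\beta)\le\beta$ throughout, there is a cofinal $A\s\kappa$ for which $f[[A]^2]$ is nonstationary;
\item $\kappa\nrightarrow[\kappa;\kappa]^2_2$, $\pr_1(\kappa,\kappa,2,3)$ and $\pl_1(\kappa,1,2)$ all fail.
\end{enumerate}
\end{cor}
\begin{proof} (1) By Theorem~\ref{negative}, $\kappa\nrightarrow[\kappa]^2_\kappa$ holds, so $\kappa$ is not weakly compact. By Theorem~\ref{chi}, $\chi(\kappa)=\kappa$.

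(2) If the second alternative fails, then $c$ and $f(\alpha,\beta):=\beta$ form an instance. Apply Theorem~\ref{positive}.

(3) By separating one color at a time, it suffices to deal with $n=2$. Pick $\alpha_i\in A_0$ and $\beta_i\in B_0$ such that $\alpha_i<\beta_i<\alpha_j$ for all $i<j<\kappa$. By Clause~(2), the coloring $(i,j)\mapsto c(\alpha_i,\beta_j)$ is constant on $I\circledast J$ for some cofinal $I,J\s\kappa$. By thinning out, we may assume that $I$ and $J$ are disjoint. Then $A:=\{\alpha_i\mid i\in I\}$ and $B:=\{\beta_j\mid j\in J\}$ are as required.

(4) Apply Theorem~\ref{positive} to $f$ and the coloring with constant value $1$.

(5) The first two principles fail by Clause~(2). Suppose that $\mathbf t$ witnesses $\pl_1(\kappa,1,2)$, and let $f(\alpha,\beta)$ be the second coordinate of $\mathbf t(\alpha,\beta)$. For every cofinal $A\s\kappa$, the set $f[[A]^2]$ contains a final segment of a stationary set. This contradicts Clause~(4).
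\end{proof}

Finally, we prove Theorem~C.

\begin{cor}\label{corC} The three statements of Theorem~C are equiconsistent.
\end{cor}
\begin{proof} By Corollary~\ref{corAB}, the consistency of (1) implies that of (2) and (3).

For the converse, suppose that $\kappa$ witnesses (2) or (3). Then $\square(\kappa)$ fails. In the first case, this follows from Fact~\ref{fact1}(3). In the second, it follows from the theorem that $\square(\kappa)$ implies $\pl_1(\kappa,1,\omega)$ for every regular $\kappa\ge\aleph_2$ \cite{RZ21,RZ23}. By \cite{T87}, a regular uncountable cardinal at which $\square(\kappa)$ fails is weakly compact in $L$.
\end{proof}

\end{document}
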